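\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ql}{\overline{\bf Q}_l}
\newcommand{\Fp}{{\bf F}_p}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cV}{{\cal V}}
\newcommand{\pH}{{}^{\rm p}\!H}
\newcommand{\tr}{{\rm tr}}
\newcommand{\head}[1]{\bigskip\bigskip\centerline{\bf #1}\bigskip}
\newcommand{\stm}[1]{\bigskip\noindent{\bf #1}}

\begin{document}

\title{Semisimplicity of Frobenius for Twisted Exponential Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}

\bigskip
Let $k$ be a finite field of characteristic $p$. A conjecture of Grothendieck and Serre predicts that Frobenius acts semisimply on the $l$-adic cohomology of a twisted exponential sum $\sum\chi(x)\psi(f(x))$ over $k$. Suppose $p$ is large in terms of the degrees of the data and of $[k:\Fp]$. We prove the conjecture for every sum on a smooth affine surface with nonconstant $f$. In any number of variables, we prove it for every non-degenerate Laurent polynomial which is a Morse function and whose Newton polyhedron has $0$ in its interior. No assumption is made on monodromy, and the eigenvalues need not be distinct. Under further hypotheses, we show that the $L$-function is irreducible over the maximal abelian extension of ${\bf Q}$. This gives cases of the Tate conjecture for Artin-Schreier coverings of Lefschetz pencils.

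\head{0. Introduction}

Let $k$ be a finite field with $q=p^r$ elements. Given a nontrivial additive character $\psi$ of $k$, a character $\chi$ of ${k^\ast}^n$ and a Laurent polynomial $f$ in $n$ variables over $k$, consider the sum
$$\sum_{x\in {k^\ast}^n}\chi(x)\psi(f(x)).$$
Choose a prime $l\neq p$. Denote by $\cK_\chi$ the Kummer sheaf on the torus ${\bf T}_k^n$, and by $\cL_\psi$ the Artin-Schreier sheaf on ${\bf A}_k^1$. The sum is the alternating trace of the geometric Frobenius element $F$ on the spaces
$$H^i(f,\chi)=H_c^i({\bf T}_{\bar k}^n,\cK_\chi\otimes f^\ast\cL_\psi).$$

Let $\Delta_\infty(f)$ be the convex hull of $0$ and the exponents of $f$. One calls $f$ {\it non-degenerate} if, for each face $\tau$ not containing $0$, the part $f_\tau$ of $f$ supported on $\tau$ has no critical point on the torus. For such $f$, the dimensions and weights of $H^i(f,\chi)$ are known by the work of Adolphson and Sperber [AS], Denef and Loeser [DL], and Fu [Fu1]. If $0$ is an interior point of $\Delta_\infty(f)$, then only $H^n(f,\chi)$ is nonzero. It is pure of weight $n$ and has dimension $n!\,{\rm vol}(\Delta_\infty(f))$.

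These results give the number and the size of the eigenvalues of $F$, but not its Jordan form. The spaces above occur in the cohomology of smooth varieties, and the conjecture of Grothendieck and Serre (see [T]) predicts that $F$ is semisimple on them. That conjecture is open already for surfaces. It is known for abelian varieties, and for varieties whose cohomology can be related to that of abelian varieties, such as curves, Fermat hypersurfaces and K3 surfaces. It is trivially true when the eigenvalues are distinct. This happens for hyper-Kloosterman sums, by Sperber's calculation of their slopes [Sp], and for most members of a family with large monodromy, by Deligne's equidistribution theorem [D2], [KS]. The latter argument says nothing about a given member.

We call $f$ a {\it Morse function} if its Hessian is invertible at each of its critical points over $\bar k$. The critical values are allowed to coincide. Our first result applies to every such $f$ and every twist.

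\stm{Theorem 0.1.} For all positive integers $N$ and $r$ there is a constant $C(N,r)$ with the following property. Let $f$ be a non-degenerate Laurent polynomial over $k$ which is a Morse function on ${\bf T}_k^n$. Suppose $0$ is an interior point of $\Delta_\infty(f)$, and let $N=n!\,{\rm vol}(\Delta_\infty(f))$. If $p>C(N,r)$, then $F$ acts semisimply on $H^n(f,\chi)$ for all $\chi$, $\psi$ and $l$.

\bigskip
Thus, for a polynomial of this kind over a number field, the conjecture holds at all but finitely many primes, simultaneously for all twists. In dimension two, neither the non-degeneracy condition nor the Morse condition is needed.

\stm{Theorem 0.2.} Let $U\subset{\bf A}_k^M$ be a smooth closed subscheme of pure dimension $2$ defined by equations of degree $\leq D$. Let $f,f_1,\ldots,f_m$ be polynomials of degree $\leq D$. Suppose the $f_i$ are invertible on $U$, and $f$ is nonconstant on each component of $U_{\bar k}$. If $p>C(M,D,m,r)$, then $F$ acts semisimply on
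$$H_c^i(U_{\bar k},f_1^\ast\cK_{\chi_1}\otimes\cdots\otimes f_m^\ast\cK_{\chi_m}\otimes f^\ast\cL_\psi)$$
for all $i$ and all characters $\chi_1,\ldots,\chi_m$ of $k^\ast$.

\stm{Corollary 0.3.} Let $f(x,y)$ be a nonconstant Laurent polynomial over $k$ whose exponents are bounded in absolute value by $D$. If $p>C(D,r)$, then $F$ acts semisimply on the cohomology of every smooth projective surface $Z$ birational to the surface $z^p-z=f(x,y)$.

\stm{Proof.} Only $H^2$ is in question. It is the direct sum of the span of the geometric divisor classes, on which a power of $F$ is scalar, and the orthogonal complement $T$ of this span. The space $T$ is a birational invariant. So we may assume that $Z$ contains the smooth surface $Z_0\subset{\bf T}_k^2\times{\bf A}_k^1$ defined by $z^p-z=f$ as an open subset. Then $T$ lies in the image of $H_c^2(Z_{0,\bar k})$. This space is the direct sum of $H_c^2({\bf T}_{\bar k}^2)$ and $p-1$ spaces to which Theorem 0.2 applies.

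\bigskip
Both theorems come from one principle. A pure perverse sheaf $\cF$ on ${\bf A}_k^1$ is geometrically semisimple. So it is the direct sum of a geometrically constant part and a part $\cF^{\rm nc}$ having no geometrically constant constituent. The conductor of $\cF$ is defined in \S 1.

\stm{Theorem 0.4.} Let $\cF$ be a pure perverse sheaf on ${\bf A}_k^1$ of conductor $\leq c$. Suppose its Frobenius traces lie in a number field $E$ with $[E(\zeta_p):E]=p-1$. If $p>C(c,r)$, then

(i) $H_c^i({\bf A}_{\bar k}^1,\cF\otimes\cL_\psi)=0$ for $i\neq0$.

(ii) $F$ acts semisimply on $H_c^0({\bf A}_{\bar k}^1,\cF\otimes\cL_\psi)$ if and only if $\cF^{\rm nc}$ is semisimple over $k$. In particular, it does so whenever $\cF$ is simple.

\bigskip
Fu [Fu2] deduced the semisimplicity of Galois representations of function fields from the conjecture over finite fields. Theorem 0.4 goes in the opposite direction, and gains one dimension in doing so.

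Our next results concern the characteristic polynomial of $F$. Elements $c_1,\ldots,c_N$ of $\bar k$ satisfy the {\it Sidon condition} if the $N(N-1)$ differences $c_i-c_j$ $(i\neq j)$ are distinct. Under the hypotheses of Theorem 0.1, $f$ has $N$ critical points, and the spaces $H^n(tf,\chi)$ $(t\neq0)$ are the stalks of a lisse sheaf $\cG(f,\chi)$ on ${\bf T}_k^1$ (see \S 4).

\stm{Theorem 0.5.} Let $f$ be as in Theorem 0.1, with $k=\Fp$. Suppose its $N$ critical values satisfy the Sidon condition, and $\cG(f,\chi)$ is geometrically irreducible. If $p>C(N)$, then for every $m\geq1$ the characteristic polynomial of $F^m$ on $H^n(f,\chi)$ is irreducible over ${\bf Q}^{\rm ab}$.

\bigskip
Sali\'e sums show that the hypothesis on $\cG(f,\chi)$ cannot be omitted. Irreducibility for most members of a family of curves goes back to Chavdarov [C]. See [PG] for related generic results on exponential sums over large extension fields.

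Our method also applies to projective varieties. Let $X$ be a geometrically connected smooth projective variety of dimension $n$ over $k$. Let $g:X\to{\bf P}_k^1$ be a Morse function with $N$ critical points, none of them above $\infty$. Pulling $X$ back by $y\mapsto y^p-y$ gives a smooth projective variety $Z$ with an action of $\Fp$. Write $H^\ast(Z_{\bar k})=H^\ast(X_{\bar k})\oplus H^{\rm new}$, where $H^{\rm new}$ is the sum of the nontrivial eigenspaces.

\stm{Theorem 0.6.} Suppose $p>C(N,r)$.

(i) $H^{\rm new}$ lies in degree $n$, has dimension $(p-1)N$, and $F$ acts semisimply on it.

(ii) Suppose $k=\Fp$, $N\geq2$, $g$ is a Lefschetz pencil with nonzero vanishing cycles, and the critical values satisfy the Sidon condition. Then every Tate class on $Z$, over any finite extension of $k$, comes from $X$. So the Tate conjecture holds for $Z$ if and only if it holds for $X$.

(iii) Suppose moreover that no map $c\mapsto ac+b$ with $a\neq1$ permutes the critical values. Then for every $m\geq1$ the characteristic polynomial of $F^m$ on $H^{\rm new}$ is irreducible over ${\bf Q}$.

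\bigskip
The functions $a\mapsto1/(c_i-a)$ are linearly independent. So for a given Lefschetz pencil, the Sidon condition holds for all but $O(N^4)$ choices of the point at infinity. For a pencil $A/B$ of plane curves of degree $e\geq3$ satisfying (ii), the surface $(y^p-y)B=A$ in ${\bf P}^2\times{\bf P}^1$ satisfies the Tate conjecture and has geometric Picard number $e^2+1$.

\stm{Remark 0.7.} We do not prove the Grothendieck-Serre conjecture in general. Nothing is proved for small $p$, or for fixed $p$ and unbounded $r$. Some condition on the critical points is also to be expected in higher dimension. Indeed, the cohomology of the sum attached to a nonsingular homogeneous form contains the primitive cohomology of the corresponding hypersurface, up to a twist.

\bigskip
The idea of the proof is as follows. The sums attached to $tf$ for $t\in\Fp^\ast$ are Galois conjugates of one another. A nontrivial Jordan block at $t=1$ forces the semisimple part of $F$ to have a large centralizer in the monodromy group. The size of this centralizer is invariant under Galois conjugation, so it is large for a positive proportion of all $t$. This contradicts equidistribution.

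The Galois action on exponential sums is classical. Fisher [Fi] and Wan [W] use it to study the distinctness and the degrees of Kloosterman sums. The use of regular Frobenius elements of a monodromy group goes back to Serre and to Larsen and Pink [LP]. The Sidon condition and the method of Lemma 3.1 are due to Gabber and Katz ([K], 1.0 and 7.9).

In \S 1, we study the Galois action on sheaves. In \S 2, we prove the key semisimplicity theorem, and in \S 3 the key irreducibility theorem. In \S 4, we apply them to Fourier transforms and deduce the results above.

\head{1. Cyclotomic sheaves}

We fix an isomorphism $\Ql\cong{\bf C}$. Purity always means that the Frobenius eigenvalues are algebraic and that all their conjugates have the expected absolute value. For a complex $K$, write $\tr_K$ for its trace function on points with values in finite extensions of $k$. The Frobenius element at a point $t$ is denoted by $F_t$.

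Let $\cF$ be a perverse sheaf on an open subset of ${\bf P}_k^1$, and extend it by zero. Its {\it conductor} is its generic rank plus the sum, over all $x\in{\bf P}^1(\bar k)$, of the dimension and the Swan conductor of its space $\Phi_x(\cF)$ of vanishing cycles. The conductor bounds the rank, the number of singular points, and the slopes.

We use the following known results.

\medskip
(a) Let $\cV$ be a simple perverse Weil sheaf on a smooth curve over $k$, and let $\sigma$ be any automorphism of the field $\Ql$. There is a simple perverse Weil sheaf $\cV^\sigma$ with trace function $\sigma\circ\tr_\cV$. It is lisse at the same points as $\cV$. For lisse sheaves this follows from [Lf], Th\'eor\`eme VII.6, after twisting to make the determinant of finite order. The passage to intermediate extensions follows from (d) below. The punctual case is trivial.

(b) The trace functions of non-isomorphic simple perverse sheaves are linearly independent ([Lm], 1.1.2).

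(c) A pure perverse sheaf is a direct sum of objects $\cV\otimes J_m$, where $\cV$ is simple and $J_m$ is geometrically constant of rank $m$, with $F$ acting by one unipotent Jordan block ([BBD], 5.3.8 and 5.3.9).

(d) Intermediate extension takes an $E$-compatible system of pure perverse sheaves to an $E$-compatible system (Gabber, see [Fj]).

(e) A constructible complex on a quasi-projective variety has a {\it complexity} ([SFFK], \S\S 6--7). Boundedness of the complexity is preserved by the six operations for morphisms of bounded degree, by intermediate extension, and by passage to perverse constituents. Kummer and Artin-Schreier sheaves have bounded complexity. For perverse sheaves on ${\bf P}^1$, the complexity and the conductor bound each other. All these bounds are independent of $k$ and $l$.

\stm{Definition 1.1.} Let $E\subset\Ql$ be a number field with $[E(\zeta_p):E]=p-1$. Let $\Gamma={\rm Aut}(\Ql/E)$, and define a surjection $a:\Gamma\to\Fp^\ast$ by $\sigma(\zeta_p)=\zeta_p^{a(\sigma)}$. A lisse or perverse sheaf $\cG$ on ${\bf T}_k^1$ is {\it cyclotomic} (over $E$) if
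$$\sigma(\tr_\cG(t))=\tr_\cG(a(\sigma)t)$$
for all $\sigma\in\Gamma$ and all nonzero $t$ in finite extensions of $k$.

\bigskip
The group $\Gamma$ acts on the isomorphism classes of simple perverse Weil sheaves on ${\bf T}_k^1$ by
$$\sigma\ast\cV=[t\mapsto a(\sigma)^{-1}t]^\ast\cV^\sigma.$$
By (b), this action permutes the constituents of a cyclotomic sheaf. If $\cG$ is lisse and cyclotomic, then $\sigma$ carries the characteristic polynomial of $F_t$ to that of $F_{a(\sigma)t}$. Hence ${\cal E}nd(\cG)$ is cyclotomic too.

\stm{Lemma 1.2.} A cyclotomic perverse sheaf of conductor $<p-1$ is lisse on ${\bf T}_k^1$.

\stm{Proof.} Consider the set of points of $\bar k^\ast$ at which some constituent is not lisse. By (a), it is stable under multiplication by $\Fp^\ast$. It has fewer than $p-1$ elements, so it is empty.

\stm{Lemma 1.3.} Let $\cG$ be a cyclotomic lisse sheaf of rank $N$, and let $\cS$ be a lisse subsheaf. There is a divisor $e\leq N!$ of $p-1$ such that, for each $t\in\Fp^\ast$, the characteristic polynomials of $F_1$ and $F_{t^e}$ on $\cS$ are conjugate under $\Gamma$.

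\stm{Proof.} Let $\Gamma'$ be the subgroup of $\Gamma$ fixing every constituent of $\cG$. Its index is at most $N!$. So $a(\Gamma')$ is the group of $e$-th powers for some divisor $e\leq N!$ of $p-1$. For $\sigma\in\Gamma'$, the identity of Definition 1.1 holds for each constituent of $\cG$, and hence for $\cS$. Apply it to the point $1$ over all finite extensions of $k$.

\stm{Lemma 1.4.} Let $K$ be a pure complex on a smooth curve whose traces lie in a number field $E$. Then the traces of each $\pH^i(K)$ lie in $E$.

\stm{Proof.} The sheaves $\pH^i(K)$ are pure of distinct weights, so no constituent cancels in $\tr_K$. For $\sigma$ fixing $E$, the operation $\cV\mapsto\cV^\sigma$ therefore permutes the constituents and preserves their multiplicities. It also preserves their weights. So $\sigma$ fixes the trace function of each $\pH^i(K)$.

\head{2. Regularity of Frobenius elements}

We first record a uniform form of Deligne's equidistribution theorem.

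Let $A$ be a complex linear algebraic group whose identity component $A^0$ is semisimple. Let $A'\supset A^0$ be a normal subgroup with cyclic quotient, and let $A_1$ be a coset generating $A/A'$. Let $K$ be a maximal compact subgroup of $A$. Put $K_1=K\cap A_1$, with the measure $dx$ of total mass $1$ induced by Haar measure.

For $s\geq1$, we call an $l$-adic homomorphism $\rho:\pi_1({\bf T}_{\Fp}^1)\to A$ {\it $s$-admissible} if the following hold:

\medskip
(1) The image of the geometric fundamental group is Zariski dense in $A'$.

(2) $\rho(F_t)\in A_1$ for $t\in\Fp^\ast$.

(3) For every representation $\Lambda$ of $A$, the sheaf $\Lambda\circ\rho$ is pure of weight $0$ and has slopes $\leq s$ at $0$ and $\infty$.

\medskip\noindent
The semisimple part of $\rho(F_t)$ is then conjugate to an element $\vartheta_t\in K_1$, which is unique up to conjugation in $K$.

\stm{Lemma 2.1.} Fix $A$, $A'$, $A_1$, $s$, and a continuous class function $h$ on $K$. As $p\to\infty$, the following estimates hold uniformly over all $s$-admissible $\rho$.

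(i) We have
$$\frac1{p-1}\sum_{t\in\Fp^\ast}h(\vartheta_t)=\int_{K_1}h\,dx+o(1).$$
In particular, a given nonempty open subset of $K_1$ which is stable under conjugation contains some $\vartheta_t$ once $p$ is large.

(ii) Suppose $A$ is connected. Let $z(t)=u\,\psi(bt)\eta(t)$, where $|u|=1$, $b\in\Fp$, and $\eta$ is a character of $\Fp^\ast$. Then, uniformly in $z$,
$$\frac1{p-1}\sum_{t\in\Fp^\ast}\Bigl(h(\vartheta_t)-\int_Kh\,dx\Bigr)z(t)=o(1).$$

\stm{Proof.} By the Peter-Weyl theorem, we may assume that $h$ is the character of an irreducible representation $\Lambda$. If $A'$ acts trivially, then $h$ is constant on $K_1$ and there is nothing to prove.

Otherwise $\Lambda$ has no $A'$-invariants and no $A'$-coinvariants. The integral of $h$ over $K_1$ is then $0$, and $H_c^i({\bf T}^1_{\overline{\bf F}_p},\Lambda\circ\rho)$ vanishes for $i\neq1$. By the Grothendieck-Ogg-Shafarevich formula, $H_c^1$ has dimension at most $2s\dim\Lambda$. So [D2], 3.3.1 gives
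$$\Bigl|\sum_th(\vartheta_t)\Bigr|\leq2s\dim\Lambda\cdot\sqrt p.$$
In (ii), $\Lambda\circ\rho$ is geometrically irreducible of rank $>1$. The same argument therefore applies to its tensor product with $\cL_\psi(bt)\otimes\cK_\eta$.

\stm{Theorem 2.2.} Let $\cG$ be a cyclotomic lisse sheaf on ${\bf T}_k^1$ which is pure and is semisimple over $k$. Suppose its rank and its slopes at $0$ and $\infty$ are at most an integer $c$. If $p>C(c,r)$, then $F_1$ acts semisimply on the stalk of $\cG$ at $1$.

\stm{Proof.} The direct image of $\cG$ on ${\bf T}_{\Fp}^1$ is again cyclotomic, pure and semisimple. It has rank $\leq rc$ and slopes $\leq c$. If Frobenius is semisimple on its stalk at $1$, then the same is true for $\cG$. So we may assume $k=\Fp$.

Let $G$ be the Zariski closure of the image of the arithmetic fundamental group. It is reductive because $\cG$ is semisimple. Let ${\mathfrak s}$ be the derived algebra of ${\rm Lie}(G)$. The adjoint action on ${\mathfrak s}$ defines a subsheaf $\cS$ of the cyclotomic sheaf ${\cal E}nd(\cG)$, and $\cS$ is pure of weight $0$.

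Let $\mu$ be the multiplicity of $1$ as a root of the characteristic polynomial of $F_1$ on $\cS$. By Lemma 1.3, there is a divisor $e\leq(c^2)!$ of $p-1$ such that this multiplicity equals $\mu$ for $F_{t^e}$, for every $t\in\Fp^\ast$.

The inverse image of $\cS$ under $t\mapsto t^e$ defines a homomorphism
$$\rho:\pi_1({\bf T}_{\Fp}^1)\to{\rm Aut}({\mathfrak s}).$$
Let $A$ and $A'$ be its arithmetic and geometric monodromy groups, and let $A_1=\rho(F_1)A'$. The quotient of $G$ by the geometric monodromy group of $\cG$ is commutative. So the Lie algebra of the latter group contains ${\mathfrak s}$, and
$${\rm Aut}({\mathfrak s})^0\subset A'\subset A\subset{\rm Aut}({\mathfrak s}).$$
Since ${\mathfrak s}$ is semisimple of dimension $\leq c^2$, the system $({\mathfrak s},A,A',A_1,\mu)$ belongs, up to isomorphism, to a finite list depending only on $c$. The homomorphism $\rho$ is $ec$-admissible, and
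$$\dim{\mathfrak s}^{\vartheta_t}=\mu\quad\hbox{for all }t\in\Fp^\ast.\eqno(1)$$

Suppose the image of $F_1$ in $G$ has a nontrivial unipotent part. Its logarithm is a nonzero nilpotent element of ${\rm Lie}(G)$. This element lies in ${\mathfrak s}$ since $G$ is reductive, and it is fixed by the semisimple part of $F_1$. Thus ${\mathfrak s}^{\vartheta_1}$ contains a nonzero nilpotent element.

Identify ${\mathfrak s}$ with ${\rm Lie}(A)$. Then ${\mathfrak s}^{\vartheta_1}$ is the complexification of ${\mathfrak k}={\rm Lie}(K)^{\vartheta_1}$. If ${\mathfrak k}$ were commutative, all elements of its complexification would be semisimple. So ${\mathfrak k}$ contains an element $Y$ which is not central in ${\mathfrak k}$.

For a small real $\epsilon\neq0$, put $x=\vartheta_1\exp(\epsilon Y)\in K_1$. It preserves the eigenspaces of $\vartheta_1$ in ${\mathfrak s}$. It has no fixed vector in those with eigenvalue different from $1$, and it acts nontrivially on ${\mathfrak s}^{\vartheta_1}$. Hence the set
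$$\{x\in K_1\mid\dim{\mathfrak s}^x<\mu\}$$
is nonempty. It is open and stable under conjugation. By Lemma 2.1 (i), applied to each member of our finite list, it contains some $\vartheta_t$ once $p>C(c)$. This contradicts (1).

\head{3. Irreducibility of characteristic polynomials}

In this section, $k=\Fp$, and $\cG$ is a pure, geometrically irreducible lisse sheaf of rank $N\geq2$ on ${\bf T}_k^1$. We assume the following.

\medskip
(A) $\cG$ is cyclotomic over $E={\bf Q}(\zeta_{p-1})$, and its Frobenius eigenvalues are algebraic integers.

(B) $\cG$ is tame at $0$. The wild inertia group $P$ at $\infty$ acts on $\cG$ as it does on $\bigoplus_{i=1}^N\cL_\psi(c_it)$, where $c_1,\ldots,c_N\in\bar k$ satisfy the Sidon condition.

\stm{Lemma 3.1.} If $p>C(N)$, the geometric monodromy group $G$ of $\cG$ contains ${\rm SL}_N$.

\stm{Proof.} Let $V$ be the given representation of $G$. We first show that $V$ is not induced. A connected \'etale covering of ${\bf T}_{\bar k}^1$ of degree $\leq N<p$ has a Galois closure of degree prime to $p$, so it is a Kummer covering. If $V$ were induced, we would thus have $\cG\cong\cG\otimes\cK$ geometrically, for a nontrivial Kummer sheaf $\cK$. But each eigenspace of $P$ is a line which is stable under the inertia group at $\infty$. So this is impossible.

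By Clifford's theorem, $V=V_1\otimes V_2$, where $G^0$ acts irreducibly on $V_1$ and trivially on $V_2$, and $G$ acts projectively on both factors. The image of $G$ in ${\rm PGL}(V_2)$ is finite and primitive. By Jordan's theorem, its order is bounded in terms of $N$. For large $p$, the image of $P$ in it is therefore trivial. As the eigenspaces of $P$ are lines, we get $\dim V_2=1$.

So ${\mathfrak g}={\rm Lie}(G)$ acts irreducibly. It is semisimple by [D2], 1.3.9. By the Sidon condition, the eigenspaces of $P$ on ${\rm End}(V)$ are the space of diagonal matrices and the individual root spaces. Since ${\mathfrak g}$ is stable under $P$, it is normalized by all diagonal matrices. Its derivations are inner and its commutant is scalar, so it contains all diagonal matrices of trace $0$. The only irreducible semisimple subalgebra of ${\mathfrak{sl}}_N$ with this property is ${\mathfrak{sl}}_N$.

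\bigskip
Lemma 2.1 therefore applies to the projective representation attached to $\cG$, with $A={\rm PGL}_N$, $K={\rm PU}(N)$ and $s=1$. Let $P_{t,m}$ denote the characteristic polynomial of $F_t^m$ on $\cG$. Its coefficients lie in $E(\zeta_p)$.

\stm{Theorem 3.2.} If $p>C(N)$, then $P_{1,m}$ is irreducible over ${\bf Q}^{\rm ab}$ for every $m\geq1$.

\stm{Proof.} Suppose $P_{1,m}$ has a factor of degree $j$ over ${\bf Q}^{\rm ab}$, with $0<j<N$. For each subset $S\subset\{1,\ldots,N\}$ with $j$ elements, consider the nontrivial character
$$\lambda_S(x_1,\ldots,x_N)=\Bigl(\prod_{i\in S}x_i\Bigr)^N\Big/(x_1\cdots x_N)^j$$
of the diagonal torus of ${\rm PGL}_N$. For some $S$, its value $\gamma$ on the eigenvalues of $F_1$ satisfies $\gamma^m\in{\bf Q}^{\rm ab}$. By purity and (A), $\gamma$ is a unit at all finite places not above $p$, and all its conjugates have absolute value $1$.

Let $I\subset{\rm Gal}(\overline{\bf Q}/{\bf Q})$ be an inertia group at $p$. It fixes $E$, and $a:I\to\Fp^\ast$ is surjective. Let $I'$ be the kernel of $a$. In an abelian extension, $I$ fixes every place above $p$. So for $\tau\in I$, the number $\tau(\gamma^m)/\gamma^m$ has absolute value $1$ at every place. By Kronecker's theorem,
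$$\kappa(\tau)=\tau(\gamma)/\gamma$$
is a root of unity.

The number $\kappa(\tau)$ has degree at most $(N!)^2$ over $E(\zeta_p)$. If $p>(N!)^2$, its order is thus not divisible by $p^2$. Write the cocycle $\kappa$ as $\kappa_1\kappa_2$, where $\kappa_1$ takes values in $\mu_p$ and $\kappa_2$ takes values in the roots of unity of order prime to $p$. On $I'$, both are homomorphisms with at most $N!$ values.

It follows that $\kappa_1$ is trivial on $I'$. Since $H^1(\Fp^\ast,\mu_p)=0$, we have $\kappa_1(\tau)=\zeta^{a(\tau)-1}$ for some $\zeta\in\mu_p$. Next, $\kappa_2$ is a homomorphism on all of $I$, and $\kappa_2^M$ factors through $\Fp^\ast$ for $M=(N!)!$. Consequently
$$\tau(\gamma)^M=z(a(\tau))$$
for a function $z$ of the form considered in Lemma 2.1 (ii).

By (A), $\tau$ carries the eigenvalues of $F_1$ to those of $F_{a(\tau)}$. For $x\in{\rm PU}(N)$ and $|w|=1$, define
$$H(x,w)=\prod_{|S|=j}|\lambda_S(x)^M-w|^2,$$
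where $\lambda_S$ is evaluated on the eigenvalues of $x$. We have shown that $H(\vartheta_t,z(t))=0$ for all $t\in\Fp^\ast$.

Now $H$ is a Laurent polynomial in $w$ whose coefficients are continuous class functions of $x$, depending only on $N$ and $j$. So Lemma 2.1 (ii) gives
$$\frac1{p-1}\sum_{t\in\Fp^\ast}\int H(x,z(t))\,dx=o(1).$$
But $\int H(x,w)\,dx$ is a positive continuous function on the unit circle, so it has a positive lower bound. This is a contradiction for $p>C(N)$.

\stm{Proposition 3.3.} Suppose in addition that $\cG$ is cyclotomic over ${\bf Q}$, and that no map $c\mapsto ac+b$ with $a\neq1$ permutes the $c_i$. If $p>C(N)$, then $\prod_{t\in\Fp^\ast}P_{t,m}$ is irreducible over ${\bf Q}$ for every $m\geq1$.

\stm{Proof.} The hypothesis forces $N\geq3$. The polynomials $P_{t,m}$ are irreducible over ${\bf Q}(\zeta_p)$ and are the conjugates of $P_{1,m}$. So it suffices to show that $P_{a,m}=P_{1,m}$ implies $a=1$.

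If these polynomials agree, then $F_1$ and $F_a$ have eigenvalues $\alpha$ and $\zeta\alpha$, where $\zeta$ is a root of unity of degree at most $N^2$ over ${\bf Q}(\zeta_p)$. For $p>N^2$, we have $\zeta^M\in\mu_p$ for some $M$ depending only on $N$. The minimal polynomials of $\alpha^M$ and $\zeta^M\alpha^M$ over ${\bf Q}(\zeta_p)$ are $P_{1,M}$ and $P_{a,M}$. So the roots of these two polynomials differ by a common factor. Applying the Galois group, we see that $\vartheta_t^M$ and $\vartheta_{at}^M$ are conjugate in ${\rm PU}(N)$ for every $t\in\Fp^\ast$.

Let $A\subset{\rm PGL}_N\times{\rm PGL}_N$ be the joint geometric monodromy group of $\cG$ and $[t\mapsto at]^\ast\cG$. By Goursat's lemma, it is the whole product or the graph of an automorphism. In either case it is its own normalizer, so it is also the arithmetic monodromy group. Up to conjugation there are three possibilities for $A$.

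By Lemma 2.1 (i), for large $p$ every element $(x,y)$ of a maximal compact subgroup of $A$ has $x^M$ conjugate to $y^M$. This excludes the whole product. Since $N\geq3$, it also excludes the graph of an outer automorphism. Hence $[t\mapsto at]^\ast\cG$ is geometrically the twist of $\cG$ by a sheaf of rank one. Restricting to $P$, we get $\{ac_i\}=\{c_i+b\}$ for some $b$. So $a=1$.

\head{4. Fourier transforms and exponential sums}

For a perverse sheaf $\cF$ on ${\bf A}_k^1$, let $\widehat\cF$ be its Fourier transform [Lm]. Its stalk at $t$ is
$$R\Gamma_c({\bf A}_{\bar k}^1,\cF\otimes\cL_\psi(tx))[1].$$
The Fourier transform is an equivalence of categories of perverse sheaves, and it preserves purity. It exchanges geometrically constant objects and objects supported at $0$. So for pure $\cF$, the restriction of $\widehat\cF$ to ${\bf T}_k^1$ is semisimple if and only if $\cF^{\rm nc}$ is semisimple.

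\stm{Proof of Theorem 0.4.} For $t$ in a finite extension $k'$ of $k$, we have
$$\tr_{\widehat\cF}(t)=-\sum_{x\in k'}\tr_\cF(x)\,\psi({\rm Tr}_{k'/k}(tx)).$$
Hence the restriction of $\widehat\cF$ to ${\bf T}_k^1$ is cyclotomic over $E$. By \S 1 (e), its conductor is bounded in terms of $c$. By Lemma 1.2, for large $p$ it has the form $\cG[1]$ with $\cG$ lisse. This proves (i), and identifies $H_c^0({\bf A}_{\bar k}^1,\cF\otimes\cL_\psi)$ with the stalk of $\cG$ at $1$.

If $\cG$ is semisimple, then $F_1$ is semisimple by Theorem 2.2. Otherwise, by \S 1 (c), $\cG$ has a direct summand $\cV\otimes J_m$ with $m\geq2$, and $F_1$ is not semisimple on it. This proves (ii).

\stm{Proposition 4.1.} Suppose $p$ is odd. Let $g:Y\to{\bf A}_k^1$ be proper, and let $\cP$ be a pure perverse sheaf on $Y$ such that all $R^ig_\ast\cP$ are tame at $\infty$. Suppose $g$ is locally acyclic relative to $\cP$ outside $N$ geometric points $y_1,\ldots,y_N$. Suppose that near each $y_i$ the scheme $Y$ is smooth and $\cP$ is a shifted lisse sheaf of rank one, and that $y_i$ is a critical point of $g$ with invertible Hessian. Then there is a pure lisse sheaf $\cG$ of rank $N$ on ${\bf T}_k^1$ with the following properties.

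(i) For $t\neq0$, the space $H_c^i(Y_{\bar k},\cP\otimes\cL_\psi(tg))$ is the stalk of $\cG$ at $t$ if $i=0$, and vanishes otherwise.

(ii) $\cG$ is tame at $0$, and the wild inertia group at $\infty$ acts on it as on $\bigoplus_i\cL_\psi(g(y_i)t)$.

(iii) $\cG$ is semisimple over $k$.

\stm{Proof.} Let $\cF=\pH^0(Rg_\ast\cP)$. By the theory of ordinary quadratic singularities ([SGA 7], Expos\'e XV), the vanishing cycles at $y_i$ form a tame representation of rank one, placed in perverse degree $0$. By proper base change, the vanishing cycles of $Rg_\ast\cP$ at a point $c$ are the direct sum of these lines over those $i$ with $g(y_i)=c$.

It follows that $\pH^i(Rg_\ast\cP)$ is lisse on ${\bf A}_k^1$ for $i\neq0$. Being tame at $\infty$, it is geometrically constant. It also follows that $\cF$ is everywhere tame. By the stationary phase principle ([Lm], 2.3--2.5), the restriction of $\widehat\cF$ to ${\bf T}_k^1$ is $\cG[1]$ for a lisse sheaf $\cG$ of rank $N$ satisfying (ii). Geometrically constant sheaves contribute nothing for $t\neq0$, which gives (i).

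Let $\cV\otimes J_m$ be a direct summand of $\cF^{\rm nc}$ as in \S 1 (c). As $\cV$ is tame at $\infty$ and is not geometrically constant, we have $\Phi_c(\cV)\neq0$ for some $c\in\bar k$. Take an element of positive degree in the decomposition group at $c$. A suitable power of it fixes all the $y_i$. This power preserves each of the lines above, so it is diagonalizable on $\Phi_c(\cF)$, and hence on the summand $\Phi_c(\cV)\otimes J_m$. So $m=1$, which proves (iii).

\stm{Proof of Theorems 0.1 and 0.5.} Let $g:Y\to{\bf A}_k^1$ be the toric compactification of $f$ constructed in [Fu1], \S 3. Let $\cP$ be the intermediate extension of $\cK_\chi[n]$ to $Y$. The sheaves $R^ig_\ast\cP$ are tame at $\infty$ by [Fu1], Proposition 3.8.

Since $0$ is an interior point of $\Delta_\infty(f)$, no proper face contains $0$. So by Lemma 3.2, Lemma 3.3 and Proposition 2.5 of [Fu1], $g$ is locally acyclic relative to $\cP$ at all points outside the torus. Moreover, by the proof of Theorem 4.2 (iv) there,
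$$H_c^0(Y_{\bar k},\cP\otimes\cL_\psi(tg))=H^n(tf,\chi)\qquad(t\neq0).$$

Proposition 4.1 therefore applies, with $y_i$ the critical points of $f$. It gives a semisimple pure sheaf $\cG(f,\chi)$ with slopes $\leq1$. Its rank is $n!\,{\rm vol}(\Delta_\infty(f))$ by [Fu1], Theorem 0.1. Its trace at $t\in{k'}^\ast$ is
$$(-1)^n\sum_{x\in{{k'}^\ast}^n}\chi({\rm Norm}_{k'/k}(x))\,\psi({\rm Tr}_{k'/k}(tf(x))).$$
So it is cyclotomic over ${\bf Q}(\zeta_{q-1})$, and Theorem 0.1 follows from Theorem 2.2.

The $L$-function of each of these sums is an Euler product with integral coefficients, so the Frobenius eigenvalues are algebraic integers. Also $N\geq2$, since $0$ is an interior point. Thus Theorem 0.5 follows from Theorem 3.2.

\stm{Proof of Theorem 0.6.} Put $Y=g^{-1}({\bf A}_k^1)$ and $\cP=\Ql[n]$. Take for $\psi$ the composite of ${\rm Tr}_{k/\Fp}$ with a nontrivial character of $\Fp$. Since $g$ is smooth above $\infty$, Proposition 4.1 applies. By the trace formula, the resulting sheaf $\cG$ is cyclotomic over ${\bf Q}$. As before, its Frobenius eigenvalues are algebraic integers.

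The covering $Z\to X$ is totally ramified along $g^{-1}(\infty)$. Hence
$$H^{\rm new}=\bigoplus_{t\in\Fp^\ast}H_c^\ast(Y_{\bar k},\cL_\psi(tg)),$$
which is the direct sum of the stalks of $\cG$ at the points of $\Fp^\ast$, placed in degree $n$. Applying Theorem 2.2 to the multiplicative translates of $\cG$ gives (i).

In (ii), the nonconstant part of $\pH^0(Rg_\ast\cP)$ is the intermediate extension of the sheaf of vanishing cohomology. This sheaf is geometrically irreducible by [D1], \S 5 and the hard Lefschetz theorem ([D2], 4.1.1). So $\cG$ is geometrically irreducible, and Theorem 3.2 applies. As $N\geq2$, no power of an eigenvalue of $F$ on $H^{\rm new}$ is rational. Thus $H^{\rm new}$ contains no nonzero Tate class. This proves (ii), and (iii) is Proposition 3.3.

\stm{Proof of Theorem 0.2.} Put $\cK=\bigotimes_if_i^\ast\cK_{\chi_i}$ and $H^i=H_c^i(U_{\bar k},\cK\otimes f^\ast\cL_\psi)$. It suffices to treat each ${\rm gr}^W_wH^i$ separately.

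The space $H^i$ is a direct summand of $H_c^i$ of a finite \'etale covering of $U$. After extending $k$, compactify this covering to a smooth projective surface with a strict normal crossing boundary. By the weight spectral sequence, ${\rm gr}^W_wH^i$ is a subquotient of $H^w$ of the disjoint union of the closed strata of codimension $i-w$. Unless $i=w=2$, either a power of $F$ is scalar on that space, or the space is a twist of $H^1$ of an abelian variety. In both cases $F$ is semisimple. It remains to treat ${\rm gr}^W_2H^2$, for which we return to the original field $k$.

Let $Y$ be the closure of the graph of $f$ in ${\bf P}_k^M\times{\bf A}_k^1$. Let $j:U\to Y$ be the inclusion and $g:Y\to{\bf A}_k^1$ the projection. Put
$$\cP=j_{!\ast}(\cK[2]),\qquad\cF_i=\pH^i(Rg_\ast\cP).$$
The $\cF_i$ are pure. By \S 1 (d) and Lemma 1.4, their traces lie in ${\bf Q}(\zeta_{q-1})$. By \S 1 (e), their conductors are bounded in terms of $M$, $D$ and $m$. So for large $p$, Theorem 0.4 (i) and the perverse Leray spectral sequence give
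$$H_c^0(Y_{\bar k},\cP\otimes g^\ast\cL_\psi)=H_c^0({\bf A}_{\bar k}^1,\cF_0\otimes\cL_\psi).$$
The kernel of the epimorphism $j_!\cK[2]\to\cP$ has weights $\leq1$. Hence ${\rm gr}^W_2H^2$ is a subquotient of this space. By Theorem 0.4 (ii), it is now enough to show that $\cF_0$ is semisimple. No bounds are needed for this.

Let $U'\to U$ be the \'etale covering $w_i^{q-1}=f_i$ $(1\leq i\leq m)$. Let $\pi:Y'\to Y$ be a resolution of the normalization of $Y$ in $U'$ which is an isomorphism above $U'$. A proper generically finite morphism of surfaces is semismall, so $R\pi_\ast\Ql[2]$ is a pure perverse sheaf. By its decomposition according to supports ([BBD], 5.3.11), it has $\cP$ as a direct summand over $k$. Thus $\cF_0$ is a direct summand of
$$\cF'=\pH^0(R(g\pi)_\ast\Ql[2]).$$

In the same way, $\cF'$ is the direct sum of a punctual sheaf and the intermediate extension of its generic part. The fibres of $g\pi$ have dimension at most one, since $f$ is nonconstant on each component. The punctual part at a point is a subquotient of $H^2$ of the fibre there. A power of Frobenius is scalar on this space, so the punctual part is semisimple.

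The generic part is $H^1$ of the geometric generic fibre. The generic fibre is a regular proper curve, and hence is geometrically unibranch. After a finite extension of $k(x)$, this $H^1$ is therefore dual to the Tate module of an abelian variety. It is a semisimple Galois representation by Zarhin's theorem [Z]. So $\cF'$ is semisimple, and hence so is $\cF_0$. This completes the proof.

\bigskip
\bigskip
\noindent{\bf References.}

\bigskip\noindent [AS] A. Adolphson and S. Sperber, {\it Twisted exponential sums and Newton polyhedra}, J. Reine Angew. Math. 443 (1993), 151--177.

\medskip\noindent [BBD] A. Beilinson, J. Bernstein and P. Deligne, {\it Faisceaux pervers}, Ast\'erisque 100 (1982).

\medskip\noindent [C] N. Chavdarov, {\it The generic irreducibility of the numerator of the zeta function in a family of curves with large monodromy}, Duke Math. J. 87 (1997), 151--180.

\medskip\noindent [D1] P. Deligne, {\it La conjecture de Weil I}, Publ. Math. IHES 43 (1974), 273--307.

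\medskip\noindent [D2] P. Deligne, {\it La conjecture de Weil II}, Publ. Math. IHES 52 (1980), 137--252.

\medskip\noindent [DL] J. Denef and F. Loeser, {\it Weights of exponential sums, intersection cohomology, and Newton polyhedra}, Invent. Math. 106 (1991), 275--294.

\medskip\noindent [Fi] B. Fisher, {\it Distinctness of Kloosterman sums}, Contemp. Math. 133 (1992), 81--102.

\medskip\noindent [Fj] K. Fujiwara, {\it Independence of $\ell$ for intersection cohomology (after Gabber)}, Adv. Stud. Pure Math. 36 (2002), 145--151.

\medskip\noindent [Fu1] L. Fu, {\it Twisted exponential sums}, arXiv preprint (2006).

\medskip\noindent [Fu2] L. Fu, {\it On the semisimplicity conjecture and Galois representations}, Trans. Amer. Math. Soc. 353 (2001), 4357--4369.

\medskip\noindent [K] N. Katz, {\it Exponential sums and differential equations}, Annals of Math. Studies 124, Princeton University Press, 1990.

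\medskip\noindent [KS] N. Katz and P. Sarnak, {\it Random matrices, Frobenius eigenvalues, and monodromy}, AMS Colloquium Publications 45, 1999.

\medskip\noindent [Lf] L. Lafforgue, {\it Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002), 1--241.

\medskip\noindent [Lm] G. Laumon, {\it Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IHES 65 (1987), 131--210.

\medskip\noindent [LP] M. Larsen and R. Pink, {\it On $\ell$-independence of algebraic monodromy groups in compatible systems of representations}, Invent. Math. 107 (1992), 603--636.

\medskip\noindent [PG] C. Perret-Gentil, {\it Roots of $L$-functions of characters over function fields, generic linear independence and biases}, Algebra Number Theory 14 (2020), 1291--1329.

\medskip\noindent [SFFK] W. Sawin, A. Forey, J. Fres\'an and E. Kowalski, {\it Quantitative sheaf theory}, J. Amer. Math. Soc. 36 (2023), 653--726.

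\medskip\noindent [SGA 7] P. Deligne and N. Katz, {\it Groupes de monodromie en g\'eom\'etrie alg\'ebrique II}, Lecture Notes in Math. 340, Springer-Verlag, 1973.

\medskip\noindent [Sp] S. Sperber, {\it Congruence properties of the hyperkloosterman sum}, Compositio Math. 40 (1980), 3--33.

\medskip\noindent [T] J. Tate, {\it Conjectures on algebraic cycles in $l$-adic cohomology}, Proc. Sympos. Pure Math. 55, Part 1 (1994), 71--83.

\medskip\noindent [W] D. Wan, {\it Minimal polynomials and distinctness of Kloosterman sums}, Finite Fields Appl. 1 (1995), 189--203.

\medskip\noindent [Z] Yu. Zarhin, {\it Endomorphisms of Abelian varieties over fields of finite characteristic}, Izv. Akad. Nauk SSSR Ser. Mat. 39 (1975), 272--277.

\end{document}
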